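\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\conv{{\rm Conv}}
\def\DD{\mathfrak D}
\newcommand{\iprod}[2]{\langle #1,#2 \rangle}
\DeclareMathOperator{\Per}{Per}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}
\title{Caustic Duality in Minkowski Billiards\\ Characterizes Ellipses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Artstein-Avidan, Florentin, Ostrover and Rosen proved that a convex caustic of a Euclidean billiard in a centrally symmetric table always has a convex dual caustic, and they constructed a norm for which this is false. We determine all planar Minkowski geometries with this duality property. Let the geometry be given by a $C^1$-smooth strictly convex body $T$, not necessarily symmetric. If $T$ is an ellipse, then every convex caustic in every table has a convex dual. For every other $T$, the caustics with a convex dual form a closed nowhere dense set. If $T$ is $C^5$ and positively curved, then one polygonal caustic with a convex dual already forces $T$ to be an ellipse; this is false in class $C^{2,1}$. When $T$ is $C^2$ and positively curved, we also give a necessary and sufficient condition for a given caustic to have a convex dual.
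\end{abstract}

\section{Introduction and Main Results}

A Minkowski billiard, as defined by Gutkin and Tabachnikov~\cite{GT}, is given by two convex bodies. The body $K$ is the table, and the support function $h_T$ of the body $T$ measures the length of paths in it. Here both bodies are \emph{ovals}, by which we mean planar $C^1$-smooth strictly convex bodies. No symmetry is assumed. Write $n_K$ and $n_T$ for the outer unit normals. A \emph{$T$-billiard trajectory in $K$} is a sequence of points $q_j\in\partial K$ for which there are momenta $p_j\in\partial T$ with
\begin{equation}\label{eq:law}
q_{j+1}-q_j\in\R_{>0}\,n_T(p_j),\qquad p_{j-1}-p_j\in\R_{>0}\,n_K(q_j).
\end{equation}
When $T$ is the unit disk $B$, this is the Euclidean billiard in $K$. The same relations say that $(p_j)$ is a $(-K)$-billiard trajectory in $T$, with momenta $-q_{j+1}$. It is called the \emph{dual trajectory}.

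An oriented line is \emph{positively tangent} to a convex body if it supports the body and has it on its left. A convex body $C\subset{\rm int}\,K$ is a \emph{convex $T$-caustic in $K$} if every trajectory with one link positively tangent to $C$ has all its links positively tangent to $C$. The following notion is due to Artstein-Avidan, Florentin, Ostrover and Rosen~\cite{AFOR}. We state it in the oriented form used in Section 2.3.3 of their paper, which makes sense without symmetry.

\begin{definition}[{\bf Dual caustic}]
Let $C$ be a convex $T$-caustic in $K$. A convex $(-K)$-caustic $C'$ in $T$ is \emph{dual} to $C$ if a trajectory is positively tangent to $C$ exactly when its dual trajectory is positively tangent to $C'$.
\end{definition}

The main theorem of~\cite{AFOR} says that if $T=B$ and $K=-K$, then every convex caustic has a dual, with the same perimeter, Lazutkin parameter and rotation number. The same paper shows that duality can fail when $T$ is close to a square. This leaves open which geometries $T$ have the duality property, and which caustics have a dual when $T$ does not have it.

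To state the answer, recall that the tables in which a convex body $C$ is a $T$-caustic are the string constructions
\[
K_T(C,\lambda)=\{q:\ \Per_T(\conv(q,C))\le \Per_T(C)+\lambda\},\qquad \lambda>0.
\]
Here $\Per_T$ is the counter-clockwise $h_T$-perimeter, and $\lambda$ is the \emph{Lazutkin parameter}. Let $\DD(T)$ be the set of pairs $(C,\lambda)$ such that $C$, as a caustic in $K_T(C,\lambda)$, has a dual convex caustic.

\begin{theorem}\label{thm:main}
For an oval $T$ the following are equivalent.
\begin{itemize}
\item[(i)] $T$ is an ellipse.
\item[(ii)] For every oval $K$, every convex $T$-caustic in $K$ has a dual convex caustic.
\item[(iii)] There is a convex polygon $P$ such that $(P,\lambda)\in\DD(T)$ for all $\lambda$ in some open interval.
\end{itemize}
Moreover, for every $T$, dual caustics have the same perimeter, Lazutkin parameter and rotation number.
\end{theorem}

The implication (i)$\Rightarrow$(ii) is the theorem of~\cite{AFOR} with the symmetry of the table removed. The main new point is (iii)$\Rightarrow$(i), which needs no regularity beyond what is required to define the billiard. It shows that outside the Euclidean case duality fails generically.

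\begin{corollary}\label{cor:generic}
Let $T$ be an oval which is not an ellipse, and let $\lambda>0$. Then $\{C:(C,\lambda)\in\DD(T)\}$ is closed and nowhere dense in the space of convex bodies with the Hausdorff metric. The same holds within the space of centrally symmetric bodies.
\end{corollary}

In particular, for \emph{every} non-elliptic centrally symmetric $T$ there is a centrally symmetric table with a real-analytic, positively curved caustic that has no dual.

The next result decides whether a given caustic has a dual. We say that $T$ is of class $C^k_+$ if $\partial T$ is $C^k$ and has positive curvature. At a point $q\in\partial K$ one positive tangent of $C$ arrives and another leaves. Let $p_-$ and $p_+$ be their momenta, let $\rho_\pm$ be the radii of curvature of $\partial T$ at $p_\pm$, and let $\alpha_\pm$ be the angles between $\partial T$ and the chord $[p_-,p_+]$. Put
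\begin{equation}\label{eq:Phi}
\Phi(q)=\frac{\rho_+\sin^3\alpha_+}{\rho_-\sin^3\alpha_-}.
\end{equation}
Define also a measure $\mu_C$ on $\partial K$ as follows. Each length element $|dx|$ of $\partial C$ places the mass $|dx|/|x-q|$ at each endpoint $q$ of the chord of $K$ tangent to $C$ at $x$.

\begin{theorem}\label{thm:criterion}
Let $T$ be of class $C^2_+$. A convex $T$-caustic $C$ in an oval $K$ has a dual convex caustic if and only if
\[
d\log\Phi\le\mu_C
\]
in the sense of distributions on $\partial K$, oriented counter-clockwise.
\end{theorem}

For an ellipse $\Phi\equiv1$, by a classical relation of Liouville~\cite{Li}, so the condition holds for all $C$. For smooth $T$ and a fixed smooth, positively curved $C$, it holds when $\lambda$ is small (Corollary~\ref{cor:small}). Polygons behave in the opposite way. Let $\sigma_C$ be the \emph{length measure} of $C$, that is, the distribution of the tangent direction with respect to arc length on $\partial C$.

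\begin{theorem}\label{thm:one}
Let $T$ be of class $C^5_+$. If a single polygonal $T$-caustic has a dual convex caustic, then $T$ is an ellipse. If $T$ is of class $C^6_+$, the same conclusion holds for a single caustic $C$ whose length measure $\sigma_C$ is singular.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:one} is false for centrally symmetric, positively curved bodies of class $C^{2,1}$ (Example~\ref{ex:hexagon}). In particular, the interval in Theorem~\ref{thm:main}(iii) cannot be replaced by one value of $\lambda$. We do not determine the exact smoothness threshold between $C^{2,1}$ and $C^5$. The Euclidean duality also cannot be reversed: a convex caustic of a Minkowski billiard in the \emph{table} $B$ need not have a convex dual (Example~\ref{ex:disk}).
\end{remark}

\noindent{\bf Notations:} Convex bodies, including polygons, have non-empty interior. We write $u(\theta)=(\cos\theta,\sin\theta)$, and $J$ is the counter-clockwise rotation by $\pi/2$. Differentials are Stieltjes measures. Functions of bounded variation (BV) are taken right-continuous, and $d^cy$ is the non-atomic part of $dy$. The usual product and chain rules hold for $d^c$.

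\smallskip
\noindent{\bf Organization of the paper:} Section~\ref{sec:prelim} reviews earlier work, reduces duality to a question about one function on the circle, and compares the parameters of dual caustics. Section~\ref{sec:existence} proves Theorem~\ref{thm:criterion} and the duality for ellipses. Section~\ref{sec:nonexistence} proves Theorem~\ref{thm:one}, and then completes the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:generic}. The two examples are in the Appendix.

\section{Preliminaries and Background}\label{sec:prelim}

\subsection{Some Historical Background}

Lazutkin~\cite{Laz} proved that a sufficiently smooth, positively curved Euclidean table has many convex caustics near its boundary. The string construction and the duality of trajectories for Minkowski billiards are due to Gutkin and Tabachnikov~\cite{GT}. A recent account of the duality, with the sign conventions of~\eqref{eq:law}, is in~\cite{ACT}; the conventions of~\cite{AFOR} differ from these by $p\mapsto-p$. The duality is applied to billiards in ellipses in~\cite{AST}.

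The closest earlier work is~\cite{AFOR}, and we know of no later strengthening of its main theorem. Its proof compares the table, at each point, with the ellipse whose foci are the two points of tangency on the caustic. The projective maps of Section~\ref{sec:homology} play the role of this comparison for a general $T$. The equality of perimeters and Lazutkin parameters is proved in~\cite{AFOR} for Euclidean billiards, and for smooth strictly convex caustics in symmetric Minkowski billiards. We prove it for all dual pairs.

Ellipsoids have a different characterization among Minkowski geometries, due to Glutsyuk~\cite{Gl} and Glutsyuk and Matveev~\cite{GM}: they are the only bodies $T$ for which the reflection law is projective. Related rigidity properties of conics appear in~\cite{Ta}. Our examples are built on Gutkin's tables with a constant-angle invariant curve~\cite{Gu} and on Fetter's hexagonal string billiard~\cite{Fe}.

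\subsection{The String Construction}

Let $p(\theta)\in\partial T$ be the point with outer normal $u(\theta)$, and let $h(\theta)=h_T(u(\theta))$. Then $h$ is $C^1$, and
\[
p=hu+h'Ju,\qquad dp=Ju\,dS,
\]
where $S(\theta)$ is arc length on $\partial T$. Since $T$ is an oval, $S$ is continuous and strictly increasing. If $T$ is of class $C^k_+$, then $h\in C^k$ and $S'=h+h''=\rho$ is the radius of curvature.

For a convex body $C$, put $k_C(\theta)=h_C(-Ju(\theta))$. The positive tangent with direction $u(\theta)$ is the line $\{x:\iprod{x}{-Ju(\theta)}=k_C(\theta)\}$. Let $c(\theta)$ be the last point of $C$ on it. Then $dc=u\,d\sigma_C$ and $dk_C=\iprod cu\,d\theta$. Integration by parts gives
\begin{equation}\label{eq:per}
\Per_T(C)=\oint\iprod{p}{dc}=\oint k_C\,dS .
\end{equation}
Hence the function $F(q)=\Per_T(\conv(q,C))-\Per_T(C)$ is
\begin{equation}\label{eq:F}
F(q)=\oint\max\{\iprod{q}{-Ju}-k_C,\,0\}\,dS .
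\end{equation}
For $q\notin C$ the integrand is positive exactly on an arc $(\theta_-,\theta_+)$, and $0<\theta_+-\theta_-<\pi$. The angles $\theta_-$ and $\theta_+$ are the directions of the positive tangents that arrive at $q$ and leave $q$. Put $u_\pm=u(\theta_\pm)$ and $p_\pm=p(\theta_\pm)$.

The next lemma is known, at least for symmetric $T$ (see~\cite{GT,AFOR}).

\begin{lemma}\label{lem:string}
Each $K_T(C,\lambda)$ is an oval. The body $C$ is a $T$-caustic in an oval $K$ if and only if $K=K_T(C,\lambda)$ for some $\lambda>0$.
\end{lemma}

\begin{proof}[{\bf Proof of Lemma~\ref{lem:string}}]
By~\eqref{eq:F}, $F$ is convex, tends to infinity, and vanishes exactly on $C$. As $dS$ has no atoms, $F$ is $C^1$ outside $C$, with
\begin{equation}\label{eq:grad}
\nabla F=-\int_{\theta_-}^{\theta_+}Ju\,dS=p_--p_+\neq0 .
\end{equation}
Distinct points $q,\tilde q\notin C$ have distinct arcs $(\theta_-,\theta_+)$. So for an open set of angles, $\iprod{\cdot}{-Ju}-k_C$ has opposite signs at $q$ and $\tilde q$, and $F$ is not affine on $[q,\tilde q]$. Thus $\{F\le\lambda\}$ is an oval. By~\eqref{eq:law} and~\eqref{eq:grad}, the arriving tangent is reflected into the leaving one exactly when $\nabla F$ is an outer normal of $K$. This holds on all of $\partial K$ if and only if $F$ is constant there.
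\end{proof}

\subsection{The Dual Family of Lines}\label{sec:lines}

Fix $K=K_T(C,\lambda)$. Let $q$ run over $\partial K$ with arc length $s$, unit tangent $\tau=u(\varphi)$ and inner normal $\nu=J\tau$. The angles $\varphi,\theta_-,\theta_+$ are increasing homeomorphisms from $\partial K$ to the circle. We use any of them as a parameter, and write
\[
\theta_\pm=\varphi\pm\alpha_\pm,\qquad b=c(\theta_-),\qquad e=c(\theta_+),\qquad \ell_-=|q-b|,\qquad \ell_+=|e-q| .
\]
Then $0<\alpha_\pm<\pi$, and
\[
q-b=\ell_-u_-,\qquad e-q=\ell_+u_+,\qquad \iprod{u_\pm}{\nu}=\pm\sin\alpha_\pm,\qquad p_+-p_-=|p_+-p_-|\,\nu .
\]
In particular the angles $\alpha_\pm$ agree with those in~\eqref{eq:Phi}. Differentiating $\iprod{q}{-Ju_\pm}=k_C(\theta_\pm)$ gives
\begin{equation}\label{eq:dtheta}
\ell_\pm\,d\theta_\pm=\sin\alpha_\pm\,ds .
\end{equation}
So $\theta_\pm$ are bi-Lipschitz functions of $s$. The billiard acts on the tangents of $C$ by the circle homeomorphism $f:\theta_-\mapsto\theta_+$.

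The links of the dual trajectories are the chords $[p_-,p_+]$. Such a chord has direction $\nu$ and lies on the line $\{x:\iprod x\tau=g(\varphi)\}$, where
\[
g(\varphi)=\iprod{p_-}{\tau}=\iprod{p_+}{\tau}.
\]
We have $dg=\iprod{p_\pm}{\nu}\,d\varphi\mp\sin\alpha_\pm\,dS(\theta_\pm)$. The two choices of sign bound $dg$ from above and below, so $g$ is Lipschitz. Put $w=g\tau+g'\nu$, and define $m_\pm$ by $p_\pm=w\pm m_\pm\nu$. Then
\begin{equation}\label{eq:dS}
m_\pm\,d\varphi=\sin\alpha_\pm\,dS(\theta_\pm),\qquad m_-+m_+=|p_+-p_-| .
\end{equation}

\begin{lemma}\label{lem:g}
The caustic $C$ has a dual convex caustic $C'$ if and only if $g+g''\ge0$ in the sense of distributions. In that case $g$ is the support function of $C'$. The set $\DD(T)$ is closed, and it is invariant under $(C,\lambda)\mapsto(tC,t\lambda)$ for $t>0$.
\end{lemma}

\begin{proof}[{\bf Proof of Lemma~\ref{lem:g}}]
The dual link at $\varphi$ is positively tangent to $C'$ exactly when $h_{C'}(\tau)=g(\varphi)$. So the condition is necessary.

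Conversely, if $g+g''\ge0$, then $g$ is the support function of a compact convex set $C'$. As $g<h$, this set lies in ${\rm int}\,T$. The arcs of $\partial T$ on which $\iprod{\cdot}{\tau}\ge g(\varphi)$ and $\iprod{\cdot}{-\tau}\ge g(\varphi+\pi)$ each turn by less than $\pi$, so they do not cover $\partial T$. Hence $g(\varphi)+g(\varphi+\pi)>0$, and $C'$ has interior points. Its positive tangents are precisely the lines of the dual links, and the dual billiard permutes these. Thus $C'$ is a dual caustic.

By~\eqref{eq:F} and convexity, $K$ depends continuously on $(C,\lambda)$. Since $K$ is strictly convex, $q$, $\theta_\pm$ and $g(\varphi)$ depend continuously on $(C,\lambda,\varphi)$. A pointwise limit of support functions is a support function, so $\DD(T)$ is closed. Scaling $C$ and $\lambda$ together scales $K$ and does not change $g$.
\end{proof}

The inequality $g(\varphi)+g(\varphi+\pi)>0$ holds whether or not $C$ has a dual. It implies that any compact convex set supported by all the dual links lies on their left. So our non-existence results also hold if tangency to $C'$ is understood without orientation.

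\subsection{Parameters of Caustics}

The perimeter and Lazutkin parameter of $C'$ are measured with $h_{-K}$. The rotation number of a caustic is that of the circle map induced on its positive tangents.

\begin{proposition}\label{prop:param}
Dual convex caustics have equal perimeters, Lazutkin parameters and rotation numbers.
\end{proposition}

\begin{proof}[{\bf Proof of Proposition~\ref{prop:param}}]
Both circle maps are conjugate, preserving orientation, to the map $q_j\mapsto q_{j+1}$ of $\partial K$. This gives the rotation numbers.

The point of $-K$ with outer normal $\nu$ is $-q$. So for the pair $(-K,C')$, the roles of $dS$ and $k_C$ are played by $ds$ and $g$. By~\eqref{eq:per},
\[
\Per_{-K}(C')=\oint g\,ds=\oint\iprod{p_+}{dq}=-\oint\iprod{q}{dp_+}=\oint k_C\,dS=\Per_T(C).
\]
Now take a link from $q_0$ to $q_1$ that is positively tangent to $C$, with momentum $p_0=p_+(q_0)=p_-(q_1)$. Apply~\eqref{eq:F} to $(-K,C')$ at the point $p_0$. The Lazutkin parameter of $C'$ is
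\[
\int_{q_0}^{q_1}\iprod{p_0-p_-}{dq}=\int_{q_0}^{q_1}\iprod{q-q_0}{dp_-}
=\int_{\theta_-(q_0)}^{\theta_+(q_0)}\bigl(\iprod{q_0}{-Ju}-k_C\bigr)\,dS=F(q_0)=\lambda .
\]
The boundary terms in the integration by parts vanish because $p_-(q_1)=p_0$.
\end{proof}

\section{Existence of Dual Caustics}\label{sec:existence}

\subsection{A Curvature Identity}

In the notation of Section~\ref{sec:lines}, the non-atomic part of $\mu_C$ is $|d^cb|/\ell_-+|d^ce|/\ell_+$. Integrating $|dx|/|x-q|$ along an edge of $C$ shows that the atoms of $\mu_C$ are the jumps of $\log(\ell_+/\ell_-)$. Define
\[
\Lambda_-=\iprod{p_--w}{q-b},\qquad \Lambda_+=\iprod{p_+-w}{e-q},\qquad\text{so that}\quad \Lambda_\pm=m_\pm\ell_\pm\sin\alpha_\pm .
\]
The following identity holds for every oval $T$. Its hypotheses are satisfied whenever $C$ has a dual, because then $w\in C'\subset{\rm int}\,T$.

\begin{lemma}\label{lem:identity}
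Suppose that $g'$ is BV and that $m_\pm$ are bounded away from zero. Let $\sigma_g$ be the signed measure $g\,d\varphi+dg'$. Then
\begin{equation}\label{eq:identity}
d\log\frac{\Lambda_+}{\Lambda_-}=\mu_C-\kappa\,\sigma_g ,
\end{equation}
where $\kappa$ is a Borel function lying between two positive constants. Moreover, $|db|$, $|de|$, $|dw|$ and $|d\Lambda_\pm|$ are bounded by a constant multiple of $\mu_C+|\sigma_g|$.
\end{lemma}

\begin{proof}[{\bf Proof of Lemma~\ref{lem:identity}}]
We have $dw=\nu\,\sigma_g$, $db=u_-|db|$ and $de=u_+|de|$. Also $dp_\pm\perp u_\pm$ and $dq\perp p_\pm-w$. So only two terms survive in each product rule:
\begin{align*}
d^c\Lambda_+&=\iprod{p_+-w}{d^ce}-\iprod{d^cw}{e-q}=\Lambda_+\Bigl(\frac{|d^ce|}{\ell_+}-\frac{\sigma_g^c}{m_+}\Bigr),\\
d^c\Lambda_-&=-\iprod{p_--w}{d^cb}-\iprod{d^cw}{q-b}=\Lambda_-\Bigl(-\frac{|d^cb|}{\ell_-}+\frac{\sigma_g^c}{m_-}\Bigr).
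\end{align*}
This is the non-atomic part of~\eqref{eq:identity}, with $\kappa=1/m_-+1/m_+$.

The angles $\alpha_\pm$ are continuous. So a jump of $\log(\Lambda_+/\Lambda_-)$ is the jump of $\log(\ell_+/\ell_-)$ plus the jump of $\log(m_+/m_-)$. The first is the atom of $\mu_C$. At the same point $m_\pm$ changes by $\mp\sigma_g(\{q\})$. Hence the second is $-\kappa\,\sigma_g(\{q\})$, where $\kappa$ is the mean value of $1/m_-+1/m_+$ across the jump. The last assertion follows from the same formulas.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:criterion}}]
Since $dS=\rho\,d\theta$, equations~\eqref{eq:dtheta} and~\eqref{eq:dS} give $\Lambda_\pm\,d\varphi=\rho_\pm\sin^3\alpha_\pm\,ds$. Therefore
\begin{equation}\label{eq:LambdaPhi}
\Lambda_+=\Phi\,\Lambda_-
\end{equation}
for almost every $\varphi$. If $C$ has a dual, then $\sigma_g\ge0$, and~\eqref{eq:identity} gives $d\log\Phi\le\mu_C$.

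Conversely, suppose that $d\log\Phi\le\mu_C$. Then $\mu_C-d\log\Phi$ is a positive measure, so $\log\Phi$ is BV. By~\eqref{eq:LambdaPhi}, the ratio $m_+/m_-$ agrees almost everywhere with a BV function lying between positive constants. The sum $m_-+m_+=|p_+-p_-|$ is also such a function. Hence $m_\pm$ and $g'=\iprod{p_-}{\nu}+m_-$ satisfy the hypotheses of Lemma~\ref{lem:identity}. It gives $\kappa\sigma_g=\mu_C-d\log\Phi\ge0$, and Lemma~\ref{lem:g} applies.
\end{proof}

\subsection{Ellipses, and Caustics Near the Boundary}

\begin{corollary}\label{cor:ellipse}
If $T$ is an ellipse, then every convex $T$-caustic in every oval has a dual convex caustic.
\end{corollary}

\begin{proof}[{\bf Proof of Corollary~\ref{cor:ellipse}}]
After a translation, $T=\{p:\iprod{Mp}{p}\le1\}$ with $M$ positive definite. Then $\rho_\pm=|Mp_\pm|^3/\det M$ and $\sin\alpha_\pm=|\iprod{Mp_\pm}{\nu}|/|Mp_\pm|$. Since $\iprod{M(p_++p_-)}{p_+-p_-}=0$, we have $\iprod{Mp_+}{\nu}=-\iprod{Mp_-}{\nu}$. Hence $\Phi\equiv1$, and Theorem~\ref{thm:criterion} applies.
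\end{proof}

For $T=B$, relation~\eqref{eq:LambdaPhi} reads $m_+\ell_+=m_-\ell_-$. This gives $w=(e-b)/(\ell_-+\ell_+)$, the formula for the dual caustic found in~\cite{AFOR}.

For later use, we write $\Phi$ as a function of $\theta=\theta_-$ and $\eta=\theta_+$. With $r=\log\rho$,
\begin{equation}\label{eq:N}
\log\Phi=r(\eta)-r(\theta)+N(\theta,\eta),\qquad
N=3\log\frac{\sin\alpha_+}{\sin\alpha_-}=3\log\frac{\iprod{p(\eta)-p(\theta)}{u(\eta)}}{\iprod{p(\theta)-p(\eta)}{u(\theta)}} .
\end{equation}

\begin{corollary}\label{cor:small}
If $T$ is of class $C^3_+$ and $C$ is of class $C^2_+$, then $(C,\lambda)\in\DD(T)$ for all sufficiently small $\lambda$.
\end{corollary}

\begin{proof}[{\bf Proof of Corollary~\ref{cor:small}}]
The numerator and denominator in the last expression of~\eqref{eq:N} equal $\int_\theta^\eta\sin(\eta-t)\rho(t)\,dt$ and $\int_\theta^\eta\sin(t-\theta)\rho(t)\,dt$. After division by $(\eta-\theta)^2$, both extend to positive $C^1$ functions on $\{0\le\eta-\theta\le\pi\}$. So $|d\log\Phi|\le c_T(d\theta_-+d\theta_+)$, where $c_T$ depends only on $T$. On the other hand, $\mu_C\ge\rho_0(d\theta_-/\ell_-+d\theta_+/\ell_+)$, where $\rho_0>0$ is the least radius of curvature of $C$. As $\lambda\to0$, the lengths $\ell_\pm$ tend to zero uniformly.
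\end{proof}

\section{Non-existence of Dual Caustics}\label{sec:nonexistence}

On an arc of $\partial K$ where $\mu_C$ vanishes, identity~\eqref{eq:identity} says that $\Lambda_+/\Lambda_-$ can only decrease. If it has no jumps, it must therefore be constant for a polygonal caustic. We will see that $f$ is then piecewise a projective symmetry of a curve attached to $T$, and that a sufficiently smooth curve with such symmetries is a conic.

\subsection{Projective Maps Attached to a Dual Pair}\label{sec:homology}

Suppose that $C$ has a dual. We regard all objects as right-continuous functions of $\theta=\theta_-$. Put
\[
X(\theta)=(u(\theta),h(\theta))\in\R^2\times\R .
\]
The rays through these points form the graph of $h_T$, and $[X]$ is a closed strictly convex curve in the projective plane. If $0\in{\rm int}\,T$, then in the affine chart where the last coordinate is $1$, this curve is the boundary of the polar body of $T$. Translating $T$ changes $X$ by a linear map. So $T$ is an ellipse if and only if $[X]$ is a conic.

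Define a linear form $W$, a vector $D$, and a linear map $H$ of $\R^3$ by
\[
W(x,t)=t-\iprod wx,\qquad D=\ell_-X(\theta_-)+\ell_+X(\theta_+),\qquad HZ=\frac{W(Z)}{\Lambda_-}\,D-Z .
\]
We have $W(\ell_\pm X(\theta_\pm))=\Lambda_\pm$. Hence $D=(e-b,\ \Lambda_-+\Lambda_++\iprod{w}{e-b})$, and $H$ is a smooth function of $b,e,w,\Lambda_\pm$. Its eigenvalues are $-1,-1,\Lambda_+/\Lambda_-$. The projective map it defines preserves every line through $[D]$. Directly from the definition,
\begin{equation}\label{eq:H}
HX(\theta)=\frac{\ell_+}{\ell_-}\,X(f\theta),\qquad
HX(f\theta)\equiv\frac{\Lambda_+\ell_-}{\Lambda_-\ell_+}\,X(\theta)\pmod{X(f\theta)} .
\end{equation}

\begin{lemma}\label{lem:periodic}
There is no open arc $A$ and integer $n\ge1$ such that $f^n$ is the identity on $A$ and $H$ is constant on each of $A,f(A),\dots,f^{n-1}(A)$.
\end{lemma}

\begin{proof}[{\bf Proof of Lemma~\ref{lem:periodic}}]
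Suppose otherwise, and let $H_j$ be the value of $H$ on $f^j(A)$. The product $H_{n-1}\cdots H_0$ fixes each point of the strictly convex arc $[X(A)]$, so it is a scalar map.

Fix $\theta_0\in A$, and put $\theta_j=f^j\theta_0$ and $X_j=X(\theta_j)$. On the plane $E_j=\R^3/\R X_j$ use the coordinates
\[
(x,t)\mapsto\bigl(\iprod{x}{Ju(\theta_j)},\ t-\iprod{p(\theta_j)}{x}\bigr).
\]
In these coordinates $X'(\theta_j)=(1,0)$. For $\eta\ne\theta_j$, the vector $X(\eta)$ has first coordinate $\sin(\eta-\theta_j)$ and a positive second coordinate. Each step of $f$ advances by an angle in $(0,\pi)$. So $X_{j+1}$ has signs $(+,+)$ and $X_{j-1}$ has signs $(-,+)$.

The map $H_j$ induces a map $E_j\to E_{j+1}$. The first relation in~\eqref{eq:H} shows that $f$ is $C^1$ on $f^j(A)$, and $f'>0$ by~\eqref{eq:dtheta}. Differentiating that relation, we see that the induced map sends $(1,0)$ to a positive multiple of $(1,0)$. By the second relation, it sends a vector with signs $(+,+)$ to one with signs $(-,+)$. Its matrix therefore has the sign pattern
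\[
\begin{pmatrix}+&-\\0&+\end{pmatrix}.
\]
A product of such matrices has the same pattern, so it is not scalar.
\end{proof}

We use the classical projective cubic form of a plane curve (see~\cite{Wi}, and Section 1.4 of~\cite{OT}). Consider a $C^5$ curve without inflection points, written in an affine chart as a graph $y(x)$. The cubic differential
\[
\Theta=|y''|^{2/3}\bigl(|y''|^{-2/3}\bigr)'''\,dx^3
\]
does not depend on the chart, and it is preserved by projective maps. It depends only on the $5$-jet of the curve. It vanishes on an arc if and only if the arc lies on a conic.

Since $\det(X,X',X'')=\rho$, this applies to $[X]$ wherever $h$ is $C^5$ and $\rho>0$. We write $\Theta=a(\theta)\,d\theta^3$. If $h\in C^k$, then $a\in C^{k-5}$. By~\eqref{eq:dtheta}, the right derivative of $f$ is
\begin{equation}\label{eq:fprime}
f'=\frac{\ell_-\sin\alpha_+}{\ell_+\sin\alpha_-}.
\end{equation}

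\begin{lemma}\label{lem:cubic}
Suppose that $T$ is of class $C^5_+$ and that $H'=0$ almost everywhere. Then $a(f\theta)\,f'(\theta)^3=a(\theta)$ for all $\theta$.
\end{lemma}

\begin{proof}[{\bf Proof of Lemma~\ref{lem:cubic}}]
Identify the ray through $(u(\theta),z)$ with the point $(\theta,z)$ of a cylinder. Fix $\theta_0$. The map $H(\theta_0)$ sends the graph of $h$ near $\theta_0$ to a curve $\theta\mapsto(\tilde f(\theta),\tilde z(\theta))$, which passes through $(f\theta_0,h(f\theta_0))$ by~\eqref{eq:H}. If $H'(\theta_0)=0$, the chain rule gives $\tilde f'(\theta_0)=f'(\theta_0)$. Both sides are right-continuous functions of $\theta_0$, so the equality holds for every $\theta_0$. In particular $\tilde f'(\theta_0)>0$, and the image curve is locally the graph of a function $\tilde h$.

Let $j^kh(\theta)$ be the $k$-jet of $h$, including its base point. Prolonging the action of linear maps to jets gives smooth functions $\Xi_k$ such that, near $\theta_0$,
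\[
\tilde h^{(k)}(\tilde f\theta)=\Xi_k\bigl(H(\theta_0),j^kh(\theta)\bigr).
\]
We claim that for $0\le k\le5$ and all $\theta$,
\[
h^{(k)}(f\theta)=\Xi_k\bigl(H(\theta),j^kh(\theta)\bigr).
\]
For $k=0$ this is~\eqref{eq:H}. Assume it for some $k\le4$, and differentiate both displayed identities at a point $\theta_0$ with $H'(\theta_0)=0$. The right-hand sides have the same derivative there. Hence $h^{(k+1)}(f\theta_0)=\tilde h^{(k+1)}(f\theta_0)$. This proves the claim for $k+1$ almost everywhere, and then everywhere by right-continuity.

Thus the projective map $H(\theta_0)$ takes the $5$-jet of $[X]$ at $\theta_0$ to its $5$-jet at $f\theta_0$, and it acts on the parameter with derivative $f'(\theta_0)$. The lemma follows from the invariance of $\Theta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:one}}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:one}}]
In both cases $\sigma_C$ is singular. The angles $\theta_\pm$ are bi-Lipschitz in $s$, so $\mu_C$ is singular too. By~\eqref{eq:N}, $\log\Phi$ is Lipschitz on $\partial K$. Theorem~\ref{thm:criterion} shows that its derivative is non-positive almost everywhere. Being periodic, $\Phi$ is constant.

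Now~\eqref{eq:identity} and~\eqref{eq:LambdaPhi} give $\kappa\sigma_g=\mu_C$. By the last assertion of Lemma~\ref{lem:identity}, $|dH|$ is bounded by a multiple of $\mu_C$. So $H'=0$ almost everywhere, and $H$ is constant on each open arc of $\mu_C$-measure zero.

By Lemma~\ref{lem:cubic}, the open set $O=\{a\ne0\}$ satisfies $f(O)=O$, and $f'=(a/(a\circ f))^{1/3}$ on $O$. Thus $f'$ is continuous on $O$, and it is locally Lipschitz there if $T$ is of class $C^6_+$. Differentiating $\ell_+=\iprod{e-q}{u_+}$ and $\ell_-=\iprod{q-b}{u_-}$ gives
\[
d\log\frac{\ell_+}{\ell_-}=\mu_C-\Bigl(\frac{\cos\alpha_+}{\ell_+}+\frac{\cos\alpha_-}{\ell_-}\Bigr)ds .
\]
By~\eqref{eq:fprime} and~\eqref{eq:N}, the singular part of $d\log f'$ is therefore $-\mu_C$. It follows that $\mu_C(O)=0$. For a polygon $\mu_C$ is purely atomic, so the continuity of $f'$ suffices for this conclusion. As $\mu_C\neq0$, the set $O$ is not the whole circle.

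Suppose that $O$ is non-empty, and let $A$ be one of its components. The map $f$ permutes the components of $O$ and preserves the finite measure $|a|^{1/3}d\theta$, which is positive on every subarc of $O$. Hence $f^n(A)=A$ for some $n\ge1$. An increasing homeomorphism of an interval that preserves such a measure is the identity. Since $H$ is constant on every component of $O$, this contradicts Lemma~\ref{lem:periodic}. So $a\equiv0$, the curve $[X]$ is a conic, and $T$ is an ellipse.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
The implication (i)$\Rightarrow$(ii) is Corollary~\ref{cor:ellipse}, and (ii)$\Rightarrow$(iii) follows from Lemma~\ref{lem:string}. The assertion on parameters is Proposition~\ref{prop:param}. It remains to prove (iii)$\Rightarrow$(i). We first extract smoothness of $T$ from the hypothesis, by averaging over $\lambda$.

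Let $I\subset(0,\infty)$ be a compact interval of positive length such that $(P,\lambda)\in\DD(T)$ for all $\lambda\in I$. Let $f_\lambda$ be the corresponding circle maps. The directions of the edges of $P$ cut the circle into finitely many open arcs $A_i$. We call the components of the sets $A_i\cap f_\lambda^{-1}(A_j)$ the \emph{pieces} of $f_\lambda$. On a piece, $b$ and $e$ are fixed vertices of $P$, and $\mu_P$ vanishes.

Let $q(\theta,\eta)$ be the intersection point of the positive tangents to $P$ with directions $\theta$ and $\eta$, where $0<\eta-\theta<\pi$. Put $L(\theta,\eta)=F(q(\theta,\eta))$, so that $\eta=f_\lambda\theta$ exactly when $L(\theta,\eta)=\lambda$. On $\bar A_i\times\bar A_j$ the map $q$ is analytic. Where $L>0$ we have $\partial_\eta q=\ell_+u(\theta)/\sin(\eta-\theta)$ and $\partial_\theta q=\ell_-u(\eta)/\sin(\eta-\theta)$. By~\eqref{eq:grad},
\begin{equation}\label{eq:L}
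\partial_\eta L=\iprod{p(\theta)-p(\eta)}{\partial_\eta q}>0,\qquad
\partial_\theta L=\iprod{p(\theta)-p(\eta)}{\partial_\theta q}<0 .
\end{equation}
So $f_\lambda\theta$ and $f_\lambda^{-1}\eta$ are continuous and strictly monotone in $\lambda$.

\medskip\noindent\emph{Step 1: $S$ has a right derivative $\rho$ at every point, and $r=\log\rho$ is bounded.}
By~\eqref{eq:dS},
\[
d(S\circ f_\lambda)=\frac{m_+\sin\alpha_-}{m_-\sin\alpha_+}\,dS .
\]
This density and the density~\eqref{eq:fprime} are right-continuous. They lie between positive constants independent of $\lambda\in I$. Indeed, $g<h$ and $g$ is continuous in $(\lambda,\varphi)$, so all the dual caustics lie in one compact subset of ${\rm int}\,T$. It follows that if $S$ has a finite right derivative $\rho(\theta)$ at $\theta$, then it has one at $f_\lambda\theta$, namely
\begin{equation}\label{eq:rho}
\rho(f_\lambda\theta)=\frac{m_+\ell_+\sin^2\alpha_-}{m_-\ell_-\sin^2\alpha_+}\,\rho(\theta).
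\end{equation}
For any $\eta$, the arc $\{f_\lambda^{-1}\eta:\lambda\in I\}$ contains a point where the monotone function $S$ is differentiable. So $\rho(\eta)$ exists and is finite.

For any $\theta$, relation~\eqref{eq:rho} shows that $\rho$ is comparable to $\rho(\theta)$ on the arc $\{f_\lambda\theta:\lambda\in I\}$. A continuous function with bounded right derivative is Lipschitz, with the same bound. As $S$ is strictly increasing, $\rho(\theta)>0$. Finitely many of these arcs cover the circle. Thus $r$ is bounded and $p(\theta)$ is Lipschitz.

Define $\Phi(\theta,\eta)$ by~\eqref{eq:N}, with this $r$. Then~\eqref{eq:rho} says that $\Phi(\theta,f_\lambda\theta)=\Lambda_+/\Lambda_-$ for every $\theta$. By Lemma~\ref{lem:identity}, the function
\[
\psi_\lambda(\theta)=r(f_\lambda\theta)-r(\theta)+N(\theta,f_\lambda\theta)
\]
is non-increasing on each piece of $f_\lambda$.

\medskip\noindent\emph{Step 2: $r$ is Lipschitz on each $A_i$.}
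Fix $\theta_0\in\bar A_i$. Choose $\lambda_0\in{\rm int}\,I$ such that $f_{\lambda_0}\theta_0$ lies in some open arc $A_j$. Let $\chi\ge0$ be a smooth function of integral one, supported close to $\lambda_0$. Let $V$ be a small closed interval which is a neighborhood of $\theta_0$ in $\bar A_i$. We may assume that $f_\lambda(V)\subset A_j$ for all $\lambda$ in the support of $\chi$. The substitution $\lambda=L(\theta,\eta)$ gives, for $\theta\in V\cap A_i$,
\begin{equation}\label{eq:average}
\int\psi_\lambda(\theta)\chi(\lambda)\,d\lambda=G(\theta)-r(\theta),
\end{equation}
where
\[
G(\theta)=\int_{A_j}\bigl(r(\eta)+N(\theta,\eta)\bigr)\,\chi(L(\theta,\eta))\,\partial_\eta L(\theta,\eta)\,d\eta .
\]
By Step 1, \eqref{eq:N} and~\eqref{eq:L}, the function $G$ is Lipschitz on $V$. The left-hand side of~\eqref{eq:average} is non-increasing. So $r-G$ is non-decreasing on $V\cap A_i$.

Now exchange the two variables. Choose $\lambda_0$ so that $f_{\lambda_0}^{-1}\theta_0$ is not an edge direction, and average $\psi_\lambda(f_\lambda^{-1}\eta)$ in the same way, for $\eta$ near $\theta_0$. The result is $r(\eta)+\tilde G(\eta)$ with $\tilde G$ Lipschitz, and it is non-increasing on $V\cap A_i$, after shrinking $V$. The two monotonicity statements show that $r$ is Lipschitz on $V\cap A_i$. Compactness of $\bar A_i$ finishes the step.

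\medskip\noindent\emph{Step 3: $H$ is constant on each piece, and $h$ is $C^\infty$ on each $\bar A_i$.}
By Step 2, $\psi_\lambda$ is Lipschitz on each piece. Its jumps add up to zero, because $N$ is continuous and $r\circ f_\lambda$ has the same jumps as $r$. Since $\psi_\lambda$ is periodic and non-increasing on each piece, it is constant on each piece. By Lemma~\ref{lem:identity}, $\sigma_g$ vanishes on each piece, and $w$, $\Lambda_\pm$ and $H$ are constant there.

The left-hand side of~\eqref{eq:average} is now constant, so $r=G+{\rm const}$ on $V\cap A_i$. Suppose that $h$ is $C^k$ on every $\bar A_i$; this holds for $k=2$ by Step 2. Then $N$, $L$ and $\partial_\eta L$ are $C^{k-1}$ on the relevant part of $\bar A_i\times\bar A_j$, so $G$ is $C^{k-1}$. From $h+h''=\exp r$ we conclude that $h$ is $C^{k+1}$ on every $\bar A_i$.

\medskip\noindent\emph{Step 4: each arc $[X(A_i)]$ lies on a conic.}
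The coefficient $a$ of $\Theta$ is now continuous and bounded on each $A_i$. By~\eqref{eq:H} and Step 3, $f_\lambda$ is induced on each piece by a projective map. So every $f_\lambda$ preserves the finite measure $|a|^{1/3}d\theta$.

The rotation number of a circle homeomorphism is continuous, and it is strictly monotone at irrational values (Section 11.1 of~\cite{KH}). Since $f_\lambda$ is strictly increasing in $\lambda$, some $f_\lambda$ with $\lambda\in I$ has a rational rotation number, say with denominator $n$. Every point not fixed by $f_\lambda^n$ has a wandering neighborhood, and such a neighborhood has zero invariant measure. So if $a\ne0$ on an arc, then $f^n_\lambda$ is the identity on that arc. We can shrink the arc so that each of its first $n$ iterates lies in a piece. This contradicts Lemma~\ref{lem:periodic}. Hence $a=0$, and $[X(A_i)]$ lies on a non-degenerate conic $Q_i$.

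\medskip\noindent\emph{Step 5: the conics coincide.}
Suppose that $A_i\cap f_\lambda^{-1}(A_j)$ is non-empty for all $\lambda$ in some interval. For each such $\lambda$, the corresponding map $H$ takes $Q_i$ to $Q_j$ and preserves every line through $[D]$. Here
\[
D=\bigl(e-b,\ h_T(q-b)+h_T(e-q)\bigr)=(e-b,\ \lambda+{\rm const}),
\]
and $b\ne e$ are fixed vertices. So $[D]$ takes infinitely many positions on a line, of which at most two lie on $Q_i$. For each of the others, the two complex tangents from $[D]$ to $Q_i$ are also tangent to $Q_j$. Two distinct non-degenerate conics have at most four common tangents, and these meet in at most six points. Therefore $Q_i=Q_j$.

Finally, let $A_i$ and $A_{i+1}$ be adjacent. For an interval of values of $\lambda$, the map $f_\lambda$ sends their common endpoint into one open arc $A_j$. Then $Q_i=Q_j=Q_{i+1}$. So $[X]$ is a conic, and $T$ is an ellipse.
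\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{cor:generic}}]
The set is closed by Lemma~\ref{lem:g}. If it had interior points, it would contain a polygon $P$ together with $tP$ for all $t$ close to $1$. By scaling, $(P,\lambda/t)\in\DD(T)$ for these $t$, which contradicts Theorem~\ref{thm:main}. In the centrally symmetric case, take $P$ centrally symmetric.
\end{proof}

\section{Appendix: Two Examples}

\begin{example}[{\bf A caustic in the disk without a dual}]\label{ex:disk}
For $0\le\eps<1$, let $T$ be the analytic centrally symmetric oval with $h=1-\frac{\eps}{15}\cos4\theta$, so that $\rho=1+\eps\cos4\theta$. Let $\alpha=\arctan\sqrt5$. This angle solves Gutkin's equation $\tan4\alpha=4\tan\alpha$ (see~\cite{Gu}). Take $C=(\cos\alpha)B$. At the point $q=-Ju(\varphi)$ of the unit circle we have $\theta_\pm=\varphi\pm\alpha$ and
\[
F(q)=\int_{-\alpha}^{\alpha}(\cos t-\cos\alpha)\,\rho(\varphi+t)\,dt .
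\]
This does not depend on $\varphi$, because
\[
\int_{-\alpha}^{\alpha}(\cos t-\cos\alpha)\cos4t\,dt=\frac{\sin4\alpha\cos\alpha-4\cos4\alpha\sin\alpha}{30}=0 .
\]
So $C$ is a $T$-caustic in the table $B$. With $\eta=\varphi+\alpha$, we have $g(\varphi)=h(\eta)\cos\alpha-h'(\eta)\sin\alpha$, and
\[
g+g''=\cos\alpha\,\bigl(1+\eps\cos4\eta+4\sqrt5\,\eps\sin4\eta\bigr).
\]
The minimum of this function is $(1-9\eps)\cos\alpha$. By Lemma~\ref{lem:g}, $C$ has a dual convex caustic if and only if $\eps\le1/9$.
\end{example}

\begin{example}[{\bf Dual hexagons for a non-Euclidean norm}]\label{ex:hexagon}
Put $u_j=u(j\pi/3)$ and $X_j=(u_j,1)$, and let $\Sigma_j$ be the sector spanned by $u_j$ and $u_{j+1}$. Let $l_j$ be the linear form on $\R^3$ that vanishes at $X_j$ and $X_{j+1}$ and equals $1$ at $(0,0,1)$. Fix a small $\eps>0$. For $u(\theta)\in\Sigma_j$, define $h(\theta)$ as the root near $1$ of
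\[
h^2-1=\eps\,l_j(u(\theta),h)^2 .
\]
On each closed sector, $h$ is analytic and $C^2$-close to $1$, and at the endpoints $h=1$ and $h'=0$. Also $h$ is invariant under the symmetries of the hexagon with vertices $u_j$, so its one-sided second derivatives agree at the endpoints. Hence $h$ is the support function of a centrally symmetric, positively curved oval $T$ of class $C^{2,1}$. As $h$ is non-constant and has six-fold symmetry, $T$ is not an ellipse.

Let $P$ be the regular hexagon with edge vectors $u_j$, and let $\lambda=1$. For $\eps=0$ this is Fetter's billiard~\cite{Fe}. We show that $(P,1)\in\DD(T)$.

Let $b$ be the vertex between the edges $u_0$ and $u_1$, and put
\[
e=b+u_1+u_2,\qquad w=\tfrac13(u_1+u_2),\qquad D=(u_1+u_2,\,3).
\]
Define $H(x,t)=(t-\iprod wx)D-(x,t)$. For the Lorentz form $t^2-|x|^2$, the vector $D$ has square $6$ and its product with $(x,t)$ is $3(t-\iprod wx)$. So $H$ is a Lorentz isometry. One computes $HX_0=2X_2$ and $HX_1=\frac12X_3$. The forms $l_0$ and $l_2$ have the same non-zero Lorentz norm, so $l_2\circ H=\pm l_0$. Thus $H$ maps the cone $t^2-|x|^2=\eps l_0^2$ to the cone $t^2-|x|^2=\eps l_2^2$. By continuity from $\eps=0$, it maps the graph of $h_T$ over $\Sigma_0$ onto the graph over $\Sigma_2$.

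Now let $x\in\Sigma_0$ satisfy $h_T(x)-\iprod wx=1$. Then $H(x,h_T(x))=D-(x,h_T(x))$. Hence $e-b-x\in\Sigma_2$, and $h_T(x)+h_T(e-b-x)=3$. So the tangents from $q=b+x$ touch $P$ at $b$ and $e$, and $F(q)=3-2=1$. These points $q$ form the arc of $\partial K_T(P,1)$ from $b+u_0$ to $b+2u_1$. By~\eqref{eq:grad}, $\varphi$ runs from $\pi/3$ to $2\pi/3$ along it.

Differentiating $h_T(q-b)-\iprod{w}{q-b}=1$ along this arc gives $\iprod{p_--w}{\tau}=0$. That is, $g(\varphi)=\iprod{w}{u(\varphi)}$ on $[\pi/3,2\pi/3]$. By rotational symmetry, $g$ is the support function of the centered regular hexagon with vertex $w$. By Lemma~\ref{lem:g}, this hexagon is the dual caustic of $P$.
\end{example}

\end{document}
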